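# Global Solutions and Probabilistic Representation of Gradient Parabolic Systems with Supercritical Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a parabolic system with scalar diffusion, whose reaction term is minus the gradient of a nonnegative potential of polynomial growth, has a global classical solution for all bounded data in every dimension. No monotonicity, sign condition or bound on the degree is needed, and growth up to $\exp(o(|y|^2))$ is allowed. The solution is represented by the unique bounded solution of the corresponding backward stochastic differential equation. In dimension $d\ge3$ we show that the exponent $2$ is sharp, and that any difference between two diffusion coefficients can cause blow-up with a potential of polynomial growth.

## 1 Introduction

We study systems of parabolic partial differential equations (PDEs) for $v:[0,T]\times\mathbb R^d\to\mathbb R^m$,
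$$
\partial_t v=\mathscr Lv-\nabla V(v)+g\big(x,v,(\nabla v)\sigma\big),\qquad v(0,\cdot)=h,\tag{1.1}
$$
and their backward stochastic differential equations (BSDEs). Here
$$
\mathscr L=\frac12\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_ib_i(x)\partial_i,\qquad a=\sigma\sigma^*,
$$
the function $g$ is Lipschitz, and the potential $V$ is nonnegative. The model case is
$$
\partial_tv=\Delta v-\nabla V(v).\tag{1.2}
$$
It includes the vector Allen–Cahn and Ginzburg–Landau equations. For $m=1$, global existence for (1.2) follows by comparison with the ordinary differential equation. Our subject is the case $m\ge2$.

Pardoux and Peng [17, 18] solved BSDEs with Lipschitz generators and used them to represent classical solutions. Barles and Lesigne [3] and Bally and Matoussi [2] treated weak solutions. Generators of polynomial growth were studied by Pardoux [16], and the corresponding weak solutions by Matoussi and Xu [13] and by Zhang and Zhao [26]. These three works assume that the generator is monotone in $y$. For systems, Bahlali, Essaky and Hassani [1] weakened monotonicity in a way that covers logarithmic nonlinearities.

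On the PDE side, the energy gives global classical solutions below the Sobolev exponent $(d+2)/(d-2)$. Above it one uses monotonicity (see Kostianko, Sun and Zelik [12]), a sign condition such as $y\cdot\nabla V(y)\ge-C(1+|y|^2)$, or invariant convex regions [7]. A nonnegative polynomial need not be of this kind. For example, $(y_2-y_1^2)^4$ violates both monotonicity and the sign condition.

Some structure is necessary, because diffusion can destroy the global existence of an ordinary differential equation. This was shown by Mizoguchi, Ninomiya and Yanagida [14] and, for equal diffusion coefficients, by Weinberger [25]; see also [8, 19]. The equation $\dot y=-\nabla V(y)$ is globally solvable whenever $V\ge0$. We ask whether this gradient structure by itself prevents blow-up of the PDE.

For scalar diffusion we show that it does, in every dimension, provided $|\nabla V(y)|\le\exp(o(|y|^2))$. The Sobolev exponent plays no role. The proof uses the monotonicity formula of Struwe [22] and Chen and Struwe [6], written in the similarity variables of Giga and Kohn [10]. That formula is usually applied to obtain partial regularity. We use its dissipation term to show that Gaussian averages of $v$ move by at most $C\sqrt{\log(1/\tau)}$ between the scales $1$ and $\tau$. Below the time scale of the reaction they hardly move at all. This gives a logarithmic inequality for the supremum of $|v|$, which closes as in Brezis and Gallouet [4]. To our knowledge the resulting theorem is new even for polynomial $V$.

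We then show that the exponent $2$ cannot be increased, and that scalar diffusion cannot be dispensed with. Here we follow the strategy that Tao [23, 24] introduced for defocusing wave and Schrödinger systems. One first solves the conservation laws for the Gram tensor of the solution, then obtains the solution from Nash's embedding theorem [15], and defines the potential last. In the parabolic case the monotonicity formula obstructs this strategy. We get around it in two ways: by a slowly decreasing amplitude, and by a relative drift between two groups of components.

## 2 The main results

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathscr F_s)$, and let
$$
X_s^{t,x}=x+\int_t^sb(X_r^{t,x})dr+\int_t^s\sigma(X_r^{t,x})dW_r .
$$
With $f(x,y,z)=-\nabla V(y)+g(x,y,z)$, we consider the BSDE
$$
Y_s^{t,x}=h(X_T^{t,x})+\int_s^Tf(X_r^{t,x},Y_r^{t,x},Z_r^{t,x})dr-\int_s^TZ_r^{t,x}dW_r .\tag{2.1}
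$$
All norms on vectors and matrices are Euclidean, and $\|\cdot\|$ is the supremum norm in $x$. The spaces $L^2_\rho$ and $H^1_\rho$ are taken with respect to $\rho^{-1}dx$, where $\rho(x)=(1+|x|^2)^{d}$. Put
$$
\Lambda(R)=\max_{|y|\le R}|\nabla V(y)| .
$$
We assume the following conditions.

**(H.1).** $h:\mathbb R^d\to\mathbb R^m$ is bounded and Borel measurable.

**(H.2).** $V\in C^2(\mathbb R^m)$, $V\ge0$, and $\liminf_{R\to\infty}R^{-2}\log(1+\Lambda(R))=0$.

**(H.3).** $g$ is Lipschitz in $(x,y,z)$, and $g(\cdot,0,0)$ is bounded.

**(H.4).** $b\in C_b^2$ and $\sigma\in C_b^3$ are bounded, and $a$ is uniformly elliptic.

Every nonnegative polynomial satisfies (H.2). It would suffice that $V\ge-C(1+|y|^2)$, since a linear term can be moved into $g$.

**Definition 2.1.** A *bounded weak solution* of (1.1) on $[0,T]$ is a bounded function $v\in C([0,T];L^2_\rho)\cap L^2(0,T;H^1_\rho)$ with $v(0)=h$ that satisfies the equation in distributions. A *bounded solution* of (2.1) is an adapted pair satisfying (2.1), with $Y$ continuous and essentially bounded and $E\int_t^T|Z_r|^2dr<\infty$.

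**Theorem 2.2.** *Under (H.1)–(H.4), for all $d,m\ge1$ and $T>0$, PDE (1.1) has a unique bounded weak solution on $[0,T]$. It is a classical solution for $t>0$.*

*For (1.2) with $h$ also Lipschitz, put $\mathcal E=\frac12\|\nabla h\|^2+\|V(h)\|$. Then $\sup_{t\le T}\|v(t)\|<R$ whenever*
$$
R>\|h\|+1+\sqrt{T\mathcal E\log(1+T\Lambda(R))}.\tag{2.2}
$$

The bound (2.2) does not involve the dimension. If $\nabla V$ has polynomial growth, it gives $\|v(T)\|=O(\sqrt{T\log T})$ as $T\to\infty$.

**Theorem 2.3.** *Under (H.1)–(H.4), BSDE (2.1) has a unique bounded solution for every $(t,x)\in[0,T)\times\mathbb R^d$. It is given, for $t\le s<T$, by*
$$
Y_s^{t,x}=v(T-s,X_s^{t,x}),\qquad Z_s^{t,x}=\big((\nabla v)\sigma\big)(T-s,X_s^{t,x}).\tag{2.3}
$$

**Corollary 2.4.** *Consider (1.2) under (H.2).*

*(i) If $h$ is bounded and $\mathbb Z^d$-periodic, and $V(y)\to\infty$ as $|y|\to\infty$, then $v$ is bounded on $[0,\infty)\times\mathbb R^d$.*

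*(ii) Suppose that $\nabla V$ has polynomial growth, and that $h\in H^1_{\rm loc}$ is possibly unbounded but satisfies*
$$
\sup_{z}\int_{|x-z|<1}\big(|h|^2+|\nabla h|^2+V(h)\big)dx<\infty .
$$
*Then there is a classical solution on $(0,\infty)\times\mathbb R^d$, bounded on compact subintervals of $(0,\infty)$, with $v(t)\to h$ in $L^2_\rho$ as $t\downarrow0$.*

We say that a smooth solution on $[0,T)\times\mathbb R^d$ *blows up at $T$* if it is bounded with all its derivatives on $[0,T']\times\mathbb R^d$ for each $T'<T$, and $|v(t,0)|\to\infty$ as $t\uparrow T$.

**Theorem 2.5.** *Let $d\ge3$ and $\theta>0$. For some $m$ there is a nonnegative $V\in C^\infty(\mathbb R^m)$ with*
$$
|\nabla V(y)|\le C\exp\big(|y|^2\log^{1+\theta}(2+|y|)\big)
$$
*such that (1.2) has a solution which blows up at time $1$. The corresponding BSDE with $T=1$ and $(t,x)=(0,0)$ has no bounded solution.*

**Theorem 2.6.** *Let $d\ge3$ and $k\ge2$, and let $d_1\ne d_2$ be positive. Put $D=\operatorname{diag}(d_1I_{96},d_2I_{96})$. There is a nonnegative $V\in C^k(\mathbb R^{192})$, whose derivatives up to order $k$ have polynomial growth, such that*
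$$
\partial_tv=D\Delta v-\nabla V(v)\tag{2.4}
$$
*has a solution which blows up in finite time.*

**Remark 2.7.** Growth $\exp(|y|^\alpha)$ therefore gives global existence for $\alpha<2$ and permits blow-up for $\alpha>2$. We do not settle the logarithmic gap between (H.2) and Theorem 2.5, which contains the case $\alpha=2$. The potentials in Theorem 2.6 are not polynomials, and we claim no uniqueness among unbounded solutions.

Section 3 contains the a priori estimate. In Section 4 we deduce Theorems 2.2 and 2.3 and Corollary 2.4. Section 5 shows how to build a potential from a solution of the conservation laws, and Section 6 proves Theorems 2.5 and 2.6.

## 3 The a priori estimate

Let $\mathcal P_t$ be the semigroup of $\mathscr L$. We first record the local theory.

**Lemma 3.1.** *Assume (H.1), (H.3), (H.4) and $V\in C^2$. There is a unique maximal solution $v$, on an interval $[0,T^*)$, of*
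$$
v(t)=\mathcal P_th+\int_0^t\mathcal P_{t-r}f\big(\cdot,v(r),(\nabla v(r))\sigma\big)dr\tag{3.1}
$$
*with $\|v(t)\|+\sqrt t\,\|\nabla v(t)\|$ bounded on $(0,T]$ for every $T<T^*$. It is classical for $t>0$, and $\partial_tv,\nabla v,\nabla^2v$ are bounded on $[t_1,T]\times\mathbb R^d$ for $0<t_1<T<T^*$. If $T^*<\infty$, then $\|v(t)\|\to\infty$ as $t\uparrow T^*$.*

*Proof.* We have $\|\mathcal P_t\phi\|\le\|\phi\|$ and $\|\nabla\mathcal P_t\phi\|\le Ct^{-1/2}\|\phi\|$ for $t\le1$; see [9]. So (3.1) is a contraction on a ball for the norm $\sup_t(\|v\|+\sqrt t\|\nabla v\|)$, on a time interval whose length depends on $h$ only through $\|h\|$. This gives existence, uniqueness and the continuation criterion. Interior Schauder estimates [9] give the regularity. ◇

Put $\bar a=a/2$ and $U(y)=V(y)+1+|y|^2$. We write (1.1) as
$$
\partial_tv=\operatorname{div}(\bar a\nabla v)-\nabla U(v)+F,\qquad e=\tfrac12\bar a\nabla v\cdot\nabla v+U(v).
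$$
By (H.3) and (H.4), $|F|\le C\sqrt e$. In the model case (1.2) we take instead $\bar a=I$, $U=V$ and $F=0$.

Fix $T<\infty$, times $0<t_1<t_0<\min(T,T^*)$, and $x_0\in\mathbb R^d$. With $\tau=\mathrm e^{-s}$ and $S=\bar a(x_0)^{1/2}$, define for $s\ge s_1=-\log(t_0-t_1)$
$$
w(s,y)=v(t_0-\tau,x_0+\sqrt\tau Sy),\qquad a_\tau(y)=S^{-1}\bar a(x_0+\sqrt\tau Sy)S^{-1}.
$$
Let $d\gamma=(4\pi)^{-d/2}\mathrm e^{-|y|^2/4}dy$ and $\operatorname{div}_\gamma X=\operatorname{div}X-\frac12y\cdot X$. Then
$$
\partial_sw=\operatorname{div}_\gamma(a_\tau\nabla w)-\tau\nabla U(w)+\mathcal R,\qquad \mathcal R=\tau F+\tfrac12\big((a_\tau-I)y\big)\cdot\nabla w .\tag{3.2}
$$
The rescaled energy density and its Gaussian integral are
$$
\hat e=\tau e=\tfrac12a_\tau\nabla w\cdot\nabla w+\tau U(w),\qquad \Phi_{x_0}(s)=\int\hat e\,d\gamma .
$$
Since $a_\tau(0)=I$ and $\bar a$ is Lipschitz,
$$
|\mathcal R|\le C\sqrt\tau(1+|y|^2)\sqrt{\hat e},\qquad|\partial_sa_\tau|\le C\sqrt\tau|y|.\tag{3.3}
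$$

**Lemma 3.2.** *There is a constant $C_1$, depending on the coefficients, on $T$ and on $\|e(t_1)\|$, but not on $(t_0,x_0)$, such that*
$$
\sup_{s\ge s_1}\int(1+|y|^4)\hat e\,d\gamma+\int_{s_1}^\infty\!\!\int|\partial_sw|^2d\gamma\,ds\le C_1.\tag{3.4}
$$
*In the model case the double integral is at most $\Phi_{x_0}(s_1)$.*

*Proof.* Integration by parts and (3.2) give
$$
\Phi_{x_0}'=-\int|\partial_sw|^2d\gamma-\tau\int U(w)d\gamma+\int\partial_sw\cdot\mathcal R\,d\gamma+\frac12\int\partial_sa_\tau\nabla w\cdot\nabla w\,d\gamma .
$$
The integrated form of this identity involves only the derivatives bounded in Lemma 3.1, so it is justified by mollification. In the model case the last two terms vanish, and the last assertion follows from $U\ge0$.

In general, (3.3) gives
$$
\Phi_{x_0}'+\frac12\int|\partial_sw|^2d\gamma\le C\mathrm e^{-s/2}\int(1+|y|^4)\hat e\,d\gamma .\tag{3.5}
$$
Let $\Phi^*(s)=\sup_{x_0}\Phi_{x_0}(s)$. This function is lower semicontinuous and bounded. For any ball $B$ of radius $\sqrt\tau$, taking $x_0$ to be its centre shows that
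$$
\tau^{1-d/2}\int_Be(t_0-\tau,x)dx\le C\Phi^*(s).
$$
Cover $\mathbb R^d$ by such balls, centred on a lattice, and sum against the Gaussian weight. This gives $\int(1+|y|^4)\hat e\,d\gamma\le C\Phi^*(s)$ for every $x_0$.

Now integrate (3.5) and take the supremum over $x_0$. We have $\Phi^*(s_1)\le T\|e(t_1)\|$ and $\int_{s_1}^\infty\mathrm e^{-s/2}ds\le2\sqrt T$, so Gronwall's inequality bounds $\Phi^*$. Returning to (3.5) proves (3.4). ◇

**Proposition 3.3.** *Let $M(t)=\sup_{t_1\le r\le t}\|v(r)\|$. For $t_1\le t<\min(T,T^*)$,*
$$
M(t)\le\|v(t_1)\|+C+\sqrt{C_1\log\big(1+T(\Lambda(M(t))+2M(t))\big)},\tag{3.6}
$$
*with $C$ independent of $t$. In the model case, with $\vartheta=t_0-t_1$ and any $0<\tau\le\vartheta$,*
$$
|v(t_0,x_0)|\le|\mathcal P_\vartheta v(t_1)(x_0)|+\sqrt{\vartheta\,\mathcal P_\vartheta e(t_1)(x_0)\log\frac\vartheta\tau}+\tau\Lambda\Big(\sup_{t_0-\tau\le r\le t_0}\|v(r)\|\Big).\tag{3.7}
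$$

*Proof.* Let $\bar w(s)=\int w\,d\gamma$, so that $\bar w(s)\to v(t_0,x_0)$ as $s\to\infty$. We estimate its movement on $[s_1,s]$ and on $[s,\infty)$ separately. By the Cauchy–Schwarz inequality,
$$
|\bar w(s)-\bar w(s_1)|^2\le(s-s_1)\int_{s_1}^\infty\!\!\int|\partial_sw|^2d\gamma\,ds'.\tag{3.8}
$$
Integrating (3.2) against $\gamma$ removes the divergence term:
$$
\bar w'=-\tau\int\nabla U(w)d\gamma+\int\mathcal R\,d\gamma .
$$
By (3.3) and (3.4), the last integral is $O(\mathrm e^{-s/2})$. Put $L=\Lambda(M(t))+2M(t)$. For $t_0\le t$ we obtain
$$
|v(t_0,x_0)-\bar w(s)|\le\mathrm e^{-s}L+C.\tag{3.9}
$$
Choose $s=s_1+\log(1+TL)$, so that $\mathrm e^{-s}L\le1$. Since $|\bar w(s_1)|\le\|v(t_1)\|$, (3.8) and (3.9) give (3.6).

In the model case $\mathcal R=0$, $\bar w(s_1)=\mathcal P_\vartheta v(t_1)(x_0)$ and $\Phi_{x_0}(s_1)=\vartheta\mathcal P_\vartheta e(t_1)(x_0)$. The same two estimates with $s=-\log\tau$ give (3.7). ◇

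## 4 The PDEs and the BSDEs

*Proof of Theorem 2.2.* Suppose that $T^*<\infty$. Fix $T>T^*$ and $t_1\in(0,T^*)$. By (H.2) there is $R>\|v(t_1)\|$ for which (3.6) is false when $M(t)$ is replaced by $R$. The function $M$ is continuous and starts below $R$, so it never reaches $R$. This contradicts Lemma 3.1. Hence $T^*=\infty$.

We have $|\nabla\rho^{-1}|\le C\rho^{-1}$, and $|f|\le C(1+|\nabla v|)$ along $v$. Testing the equation with $v\rho^{-1}$ therefore bounds $\int_{t_1}^T\int|\nabla v|^2\rho^{-1}dx\,dt$ uniformly in $t_1>0$. By (3.1),
$$
\|v(t)-\mathcal P_th\|\le C\sqrt t,\tag{4.1}
$$
so $v(t)\to h$ in $L^2_\rho$. Thus $v$ is a bounded weak solution.

Given two bounded weak solutions, test the equation for their difference with that difference times $\rho^{-1}$. Since $f$ is Lipschitz in $(y,z)$ for bounded $y$, Gronwall's inequality shows that they coincide.

Finally, consider (1.2) with Lipschitz $h$. Formula (3.1) shows that $v(t_1)\to h$ uniformly and $\limsup_{t_1\downarrow0}\|e(t_1)\|\le\mathcal E$. Let $M(t)=\sup_{r\le t}\|v(r)\|$ and $t_0\le t\le T$. In (3.7) take $\tau=\vartheta/(1+T\Lambda(M(t)))$ and let $t_1\downarrow0$. This gives
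$$
M(t)\le\|h\|+1+\sqrt{T\mathcal E\log(1+T\Lambda(M(t)))}.
$$
By continuity, $M$ cannot reach a number $R$ satisfying (2.2). ◇

*Proof of Theorem 2.3.* Define $(Y,Z)$ by (2.3). By Itô's formula it solves the BSDE on $[t,T']$ with terminal value $Y_{T'}$, for each $T'<T$. The process $Y$ is bounded and $|f|\le C(1+|Z|)$ along it. So Itô's formula for $|Y|^2$ bounds $E\int_t^{T'}|Z_r|^2dr$ uniformly in $T'$.

By (4.1) and the Markov property,
$$
Y_s=E\big[h(X_T^{t,x})\,\big|\,\mathscr F_s\big]+O(\sqrt{T-s}).
$$
Hence $Y_s\to h(X_T^{t,x})$ almost surely as $s\uparrow T$. Letting $T'\uparrow T$ gives (2.1).

Any two bounded solutions solve a common BSDE with globally Lipschitz generator, obtained by truncating $f$ in $y$. They agree by [17]. ◇

*Proof of Corollary 2.4.* (i) For $t\ge1$ the energy over one period cell is nonincreasing. Since $V(y)\to\infty$, the function $|v(t)|$ is bounded by a fixed constant on at least half of the cell. Poincaré's inequality then bounds the $L^2$ norm of $v(t)$ over the cell, uniformly in $t$.

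Thus $\mathcal P_1v(t)$ and $\mathcal P_1e(t)$ are uniformly bounded for $t\ge1$. Let $M(t)=\sup_{r\le t}\|v(r)\|$. Applying (3.7) with $\vartheta=1$ and $\tau=1/(1+\Lambda(M(t)))$ for $2\le t_0\le t$ gives
$$
M(t)\le C+C\sqrt{\log(1+\Lambda(M(t)))}\qquad(t\ge2).
$$
We conclude by continuity as before.

(ii) Let $V_n=\chi(\cdot/n)V$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on the unit ball. Then $0\le V_n\le V$, and the corresponding functions $\Lambda_n$ satisfy $\Lambda_n(R)\le C(1+R)^p$ with $C,p$ independent of $n$.

Let $v_n$ be the mild solution with potential $V_n$ and datum $h$. As $\nabla V_n$ is bounded, $v_n(t)-\mathcal P_th$ and its gradient tend to zero uniformly as $t\downarrow0$. We may therefore let $t_1\downarrow0$ in (3.7). For $t_0\le1$ the assumption on $h$ gives
$$
\|\mathcal P_{t_0}h\|\le Ct_0^{-d/4},\qquad\big\|\mathcal P_{t_0}(\tfrac12|\nabla h|^2+V_n(h))\big\|\le Ct_0^{-d/2}.
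$$
Put $M=\sup_{t_0/2\le r\le t_0}\|v_n(r)\|$ and take $\tau=t_0/(2+\Lambda_n(M))$. We obtain
$$
\|v_n(t_0)\|\le Ct_0^{-d/4}\big(1+\sqrt{\log(2+M)}\big).
$$
The number $N=\sup_{t\le1}t^d\|v_n(t)\|$ is finite, and $M\le2^dt_0^{-d}N$. Hence $N\le C(1+\sqrt{\log(2+N)})$, which bounds $N$ independently of $n$.

By Schauder estimates, a subsequence converges to a classical solution on $(0,1]$. Theorem 2.2 continues it for all time. Testing with $\rho^{-1}\partial_tv_n$ bounds $\int_0^1\int|\partial_tv_n|^2\rho^{-1}dx\,dt$ uniformly in $n$. Thus $\|v(t)-h\|_{L^2_\rho}\le C\sqrt t$. ◇

## 5 The conservation laws and the potential

The notation of the remaining sections is independent of Sections 3 and 4. It suffices to take $d=3$, since further space variables may be added on which the solution does not depend. We construct solutions of
$$
J\partial_tu=\Delta u-\nabla V(u),\qquad t<0,\tag{5.1}
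$$
which become singular at $(0,0)$. Here $J=\operatorname{diag}(J_k)$ is constant and positive.

Put
$$
R=(|x|^2-t)^{1/2},\qquad\ell=-\log R,\qquad\xi=x/R,\qquad q=|\xi|^2 .
$$
The map $(t,x)\mapsto(\ell,\xi)$ is a diffeomorphism from $\{t<|x|^2\}$ onto $\mathbb R\times\mathbb R^3$. It takes $\{t<0\}$ to $\{q<1\}$. For $\phi=\phi(\ell,q)$,
$$
\begin{aligned}
\partial_t(R^{-n}\phi)&=R^{-n-2}\big(\tfrac n2+\tfrac12\partial_\ell+q\partial_q\big)\phi,\\
\partial_i(R^{-n}\phi)&=x_iR^{-n-2}\big(-n-\partial_\ell+2(1-q)\partial_q\big)\phi .
\end{aligned}\tag{5.2}
$$

Let $A,B,P,K$ be polynomials in $q$, with coefficients smooth in $\ell$, such that $P=K$ at $q=0$. We denote by $\Gamma=(A,B,P,K)$ the smooth symmetric tensor with
$$
\Gamma_{tt}=R^{-4}A,\qquad\Gamma_{ti}=R^{-3}B\xi_i,\qquad\Gamma_{ij}=R^{-2}\Big(K\delta_{ij}+\frac{P-K}{q}\xi_i\xi_j\Big).
$$
A tensor is called *invariant* if its coefficients in the coordinates $(\ell,\xi)$ do not depend on $\ell$. This holds for $(A,B,P,K)$ when the four entries do not depend on $\ell$. A tensor is called *positive* if it is positive definite on $\{q\le1\}$.

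At fixed $\xi$ we have $\partial_\ell=2R^2(1-q)\partial_t-x\cdot\nabla$. Hence
$$
\alpha(\Gamma):=\Gamma(\partial_\ell,\partial_\ell)=4(1-q)^2A-4q(1-q)B+qP.\tag{5.3}
$$
For a smooth map $u$, define its Gram tensors and its force by
$$
\Gamma[u]=\sum_kdu_k^2,\qquad\Gamma^J[u]=\sum_kJ_kdu_k^2,\qquad F=\Delta u-J\partial_tu .
$$

**Lemma 5.1.** *Suppose that on $\{q<1\}$ we have $\Gamma[u]=(A,B,P,K)$ and $\Gamma^J[u]=(A^J,B^J,P^J,K^J)$, and that*
$$
B^J=\big(2(1-q)\partial_q-2-\partial_\ell\big)\big(\tfrac12P-K-\psi\big)+\frac{2(P-K)}q,\tag{5.4}
$$
$$
A^J=\big(3-4q+2q(1-q)\partial_q-q\partial_\ell\big)B-\big(1+q\partial_q+\tfrac12\partial_\ell\big)\big(\tfrac12P+K+\psi\big)\tag{5.5}
$$
*for some $\psi=\psi(\ell)$. Then $\Psi=R^{-2}\psi$ satisfies $d\Psi=F\cdot du$ on $\{q<1\}$.*

*Proof.* Summing over the spatial index $j$, we have
$$
F\cdot\partial_iu=\partial_j\Gamma_{ij}-\tfrac12\partial_i\Gamma_{jj}-\Gamma^J_{ti},\qquad
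F\cdot\partial_tu=\partial_j\Gamma_{tj}-\tfrac12\partial_t\Gamma_{jj}-\Gamma^J_{tt}.
$$
Here $\frac12\Gamma_{jj}=R^{-2}(\frac12P+K)$ and
$$
\partial_j\Gamma_{ij}=\partial_i(R^{-2}P)+2x_iR^{-4}(P-K)/q .
$$
By (5.2), equation (5.4) says that $F\cdot\partial_iu=\partial_i\Psi$. Equation (5.5) says that $F\cdot\partial_tu=\partial_t\Psi$. ◇

**Lemma 5.2.** *Let $u=(X,Z)$ be smooth on $\mathbb R\times\mathbb R^3$, where $X$ is a diffeomorphism onto $(0,\infty)\times\mathbb R^3$. Write $F=(F_X,F_Z)$. Suppose that $\Psi>0$ is smooth and $d\Psi=F\cdot du$ on $\{q<1\}$. Let $\chi(\xi)\ge0$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Define*
$$
V(X(\ell,\xi),z)=\chi(\xi)\Big[\Psi+F_Z\cdot(z-Z)+\frac{|F_Z|^2}{2\Psi}|z-Z|^2\Big],\tag{5.6}
$$
*and put $V=0$ where the first coordinate is nonpositive. Then $V\ge0$, and $u$ solves (5.1).*

*Proof.* By Young's inequality the bracket is at least $\Psi/2$. On $\{q<1\}$ we have $V(u)=\Psi$ and $\nabla_zV(u)=F_Z$. Differentiating the first identity gives $(\nabla V(u)-F)\cdot du=0$. Therefore $(\nabla_XV(u)-F_X)\cdot dX=0$, and $dX$ is invertible. ◇

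We use the following theorem of Nash [15]: a compact smooth Riemannian manifold of dimension $n$ has a smooth isometric embedding into $\mathbb R^{n(3n+11)/2}$.

**Lemma 5.3.** *Let $G$ be a positive invariant tensor, or a smooth tensor in $\xi$ alone that is a Riemannian metric on $\{|\xi|\le1\}$. For any $\varrho>0$ there is a smooth map $\varphi:\mathbb R\times\mathbb R^3\to\mathbb R^{92}$, periodic in each variable, with $|\varphi|=\varrho$ and $\Gamma[\varphi]=G$ on $\{q\le1\}$. For any smooth $c(\ell)>0$,*
$$
\Gamma[\sqrt c\,\varphi]=cG+\varrho^2\big((\sqrt c)'\big)^2d\ell^2\quad\text{on }\{q\le1\}.\tag{5.7}
$$

*Proof.* Extend $G$ to a metric on a torus of dimension four or three, respectively. Embed this torus isometrically in $\mathbb R^{46}$. Then compose with the isometric immersion
$$
y\mapsto\omega^{-1}(\cos\omega y_i,\sin\omega y_i)_{i\le46},\qquad\omega=\sqrt{46}/\varrho .
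$$
Formula (5.7) follows from $\varphi\cdot d\varphi=0$. ◇

It remains to solve the linear equations (5.4) and (5.5) with positive tensors. Substitution shows that the following are solutions when $A^J=A$ and $B^J=B$:
$$
\begin{aligned}
\Gamma_0&=\big(\tfrac14q,\ \tfrac12(1-q),\ (1-q)^2,\ 1-\tfrac{11}8q+\tfrac12q^2\big),&&\psi=0,\\
\Gamma_*&=\big(\tfrac32-4q,\ 1,\ 1,\ 1\big),&&\psi=0,\\
\Gamma_\sharp&=\big(5-8q,\ 2,\ 0,\ 0\big),&&\psi=1.
\end{aligned}
$$
Write $\Gamma_0=(A_0,B_0,P_0,K_0)$. For checking the first line it is convenient to note that
$$
\tfrac12P_0-K_0=-\tfrac12+\tfrac38q,\qquad\tfrac12P_0+K_0=\tfrac32-\tfrac{19}8q+q^2.\tag{5.8}
$$
In the coordinates $(\ell,\xi)$,
$$
\Gamma_0=K_0|d\xi|^2+\frac{1-K_0}{q}(\xi\cdot d\xi)^2 .
$$
Thus $\Gamma_0\ge\frac18|d\xi|^2$ on $\{q\le1\}$, and its kernel there is spanned by $\partial_\ell$. By compactness we obtain the following fact.

$$
\text{If }\Gamma\text{ is invariant and }\alpha(\Gamma)>0\text{ on }\{q\le1\},\text{ then }\Gamma+N\Gamma_0\text{ is positive for large }N.\tag{5.9}
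$$

Finally, $\alpha(\Gamma_*)$ equals $6$ at $q=0$ and $1$ at $q=1$.

## 6 The blow-up solutions

*Proof of Theorem 2.5.* We take $J=I$.

**Step 1. The Gram tensor.** Let $\delta(\ell)>0$ be smooth and integrable, to be chosen below. Put $\beta(\ell)=c_0+\int_\ell^\infty\delta$, so that $\beta'=-\delta$. Set
$$
P=\beta P_0+\eta\delta,\qquad K=\beta K_0+\big(\eta-\tfrac18q\big)\delta,\qquad\psi=\psi_1\delta,
$$
with constants $\eta,\psi_1>0$. Define $B$ by (5.4) and then $A$ by (5.5). The resulting tensor has the form
$$
\Gamma=\beta\Gamma_0+\delta\Gamma_1+\delta'\Gamma_2+\delta''\Gamma_3,
$$
where the $\Gamma_j$ are invariant and do not depend on $\delta$ or $c_0$. Using (5.8), we find $\Gamma_1=\widetilde\Gamma+\eta\Gamma_*+\psi_1\Gamma_\sharp$, where
$$
\widetilde\Gamma=\big(\tfrac34-\tfrac{17}{16}q+\tfrac34q^2,\ -\tfrac18q,\ 0,\ -\tfrac18q\big).
$$
The first entry of $\widetilde\Gamma$ is positive for all $q$. By (5.3), $\alpha(\widetilde\Gamma)$ is positive on $[0,1)$ and vanishes at $q=1$, where $\alpha(\Gamma_*)>0$. Choosing first $\eta$ and then $\psi_1$ small, we get $\alpha(\Gamma_1)>0$ on $[0,1]$.

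By (5.9) there are $N,\varepsilon,\vartheta>0$ such that
$$
G=\Gamma_1+N\Gamma_0-2\varepsilon\,d\ell^2
$$
and the four tensors $G\pm\vartheta\Gamma_2$, $G\pm\vartheta\Gamma_3$ are positive. Take $c_0=N+3$.

Choose a smooth $\delta_0:\mathbb R\to(0,1]$ with
$$
\delta_0(s)=s^{-4}\quad(s\le-10),\qquad\delta_0(s)=\frac1{s(\log s)^{1+\theta/2}}\quad(s\ge10).
$$
Put $\delta(\ell)=\delta_0(\lambda\ell)$. Then $|\delta^{(j)}|\le C_j\delta$ for every $j$. For small $\lambda>0$ we also have $|\delta'|,|\delta''|\le\vartheta\delta/4$.

**Step 2. The solution.** We decompose
$$
\begin{aligned}
\Gamma={}&2\varepsilon\delta\,d\ell^2+\tfrac1{16}|d\xi|^2+\big(\Gamma_0-\tfrac1{16}|d\xi|^2\big)+(\beta-N\delta-1)\Gamma_0\\
&+\sum_{j=2}^3\sum_\pm\Big(\frac\delta4\pm\frac{\delta^{(j-1)}}{2\vartheta}\Big)(G\pm\vartheta\Gamma_j).
\end{aligned}
$$
Write the last six terms as $\sum_{i=1}^6c_i(\ell)G_i$. Each $G_i$ is covered by Lemma 5.3. The coefficients satisfy $c_1=1$, $2\le c_2\le C$, and $\delta/8\le c_i\le3\delta/8$ for $i\ge3$. All derivatives of each $\sqrt{c_i}$ are bounded. Moreover, $((\sqrt{c_i})')^2$ and all its derivatives are $O(\delta)$.

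For small $\varrho$ we can therefore define $r(\ell)$ by $r(-\infty)=0$, $r'>0$ and
$$
(r')^2=2\varepsilon\delta-\varrho^2\sum_i\big((\sqrt{c_i})'\big)^2\in[\varepsilon\delta,2\varepsilon\delta].
$$
Then $r$ is a diffeomorphism from $\mathbb R$ onto $(0,\infty)$, with
$$
r\asymp|\ell|^{-1}\quad(\ell\to-\infty),\qquad r^2\asymp\frac{\ell}{(\log\ell)^{1+\theta/2}}\quad(\ell\to+\infty).\tag{6.1}
$$
Let $\varphi_i$ be the map given by Lemma 5.3 for $G_i$ and $\varrho$. Put
$$
X=(r(\ell),\xi/4),\qquad Z=(\sqrt{c_i}\,\varphi_i)_{i\le6},\qquad u=(X,Z).
$$
By (5.7), $\Gamma[u]=\Gamma$ on $\{q\le1\}$. Lemmas 5.1 and 5.2, with $\Psi=\psi_1\delta\,\mathrm e^{2\ell}$, give a potential $V\ge0$ for which $u$ solves (5.1).

**Step 3. The growth of the potential.** The vector fields $R^2\partial_t$ and $R\partial_i$ are invariant under translation in $\ell$. Hence $Z$ and $\mathrm e^{-2\ell}F_Z$ are bounded, with all their $(\ell,\xi)$-derivatives, on $\{|\xi|\le2\}$. Also $\partial_r=(r')^{-1}\partial_\ell$, and $1/\delta$ grows at most polynomially in $\ell$. So (5.6) gives, for $r>0$ and every $j$,
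$$
|\nabla^jV|\le C_j(1+|\ell|)^{n_j}\mathrm e^{2\ell}(1+|z|^2).
$$
As $r\downarrow0$ we have $\ell\to-\infty$, and all derivatives tend to zero. Thus $V\in C^\infty$. For large $r$, (6.1) gives $\ell\le Cr^2(\log r)^{1+\theta/2}$, which yields the stated bound on $\nabla V$.

For $t\le-t_0<0$ we have $\ell\le-\frac12\log t_0$, so $u$ and its $(t,x)$-derivatives are bounded there. On the other hand, $|u|\ge r(\ell)\to\infty$ as $(t,x)\to(0,0)$. Therefore $v(t,x)=u(t-1,x)$ blows up at time $1$.

Finally, let $Y$ be a bounded solution of the BSDE with $X_s^{0,0}=\sqrt2W_s$. Uniqueness on each interval $[s,1]$ gives $Y_s=u(-s,\sqrt2W_s)$ for $0<s\le1$. Then $|Y_s|\to\infty$ almost surely as $s\downarrow0$, a contradiction. ◇

*Proof of Theorem 2.6.* Choose $c>0$ such that $c/d_1=1+\nu$ and $c/d_2=1-\nu$ for some $\nu$. Then $\nu\ne0$. Put $J=cD^{-1}$. If $u$ solves (5.1), then $D^{-1/2}u(ct-1,x)$ solves (2.4) with the potential $V(D^{1/2}\,\cdot)$. So it suffices to treat (5.1).

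Let the two blocks of $u$ have Gram tensors $\frac12(\Gamma\pm H)$. Then $\Gamma[u]=\Gamma$ and $\Gamma^J[u]=\Gamma+\nu H$.

**Step 1. The Gram tensors.** Take
$$
H=-\frac{1-q}{\nu}\big(q,\ 1-2q,\ -4q(1-q),\ 0\big),\qquad
\widehat\Gamma=\big(\tfrac12q,\ 0,\ 0,\ \tfrac14q-\tfrac13q^2\big).
$$
The pair $(\widehat\Gamma,H)$ solves (5.4) and (5.5) with $\psi=0$. Indeed, both sides of (5.4) equal $-(1-q)(1-2q)$, and both sides of (5.5) equal $q^2-\frac12q$. By (5.3),
$$
\alpha(H)=0,\qquad\alpha(\widehat\Gamma)=2q(1-q)^2 .
$$
Since $\alpha(\Gamma_*)>0$ at both endpoints, we can choose $\eta>0$ and then $\psi_1>0$ such that
$$
\alpha(\widehat\Gamma+\eta\Gamma_*+\psi_1\Gamma_\sharp)>0\quad\text{on }[0,1].
$$
By (5.9), for large $N$ the tensor
$$
\Gamma^{(0)}=\widehat\Gamma+\eta\Gamma_*+\psi_1\Gamma_\sharp+N\Gamma_0
$$
is such that both $\Gamma^{(0)}+H$ and $\Gamma^{(0)}-H$ are positive. By linearity, the pair $(\Gamma^{(0)},H)$ solves (5.4) and (5.5) with $\psi=\psi_1$.

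Now multiply $H$, $\psi$ and the entries $P,K$ of $\Gamma^{(0)}$ by $\mathrm e^{2\kappa\ell}$. Determine $B$ from (5.4) and then $A$ from (5.5). This gives a solution
$$
\big(\mathrm e^{2\kappa\ell}\Gamma^{(\kappa)},\ \mathrm e^{2\kappa\ell}H\big),\qquad\psi=\psi_1\mathrm e^{2\kappa\ell},
$$
where $\Gamma^{(\kappa)}$ is invariant and depends polynomially on $\kappa$. Fix $0<\kappa<2/k$ so small that $G^\pm=\frac12(\Gamma^{(\kappa)}\pm H)$ are positive.

**Step 2. The solution.** Put $r=\varepsilon\mathrm e^{\kappa\ell}$ and $X=(r,r\xi)$. Then $\Gamma[X]=\mathrm e^{2\kappa\ell}G_X$, where $G_X$ is invariant and $O(\varepsilon^2)$ on $\{q\le1\}$. For small $\varepsilon$, Lemma 5.3 gives maps $\varphi^\pm$ with $|\varphi^\pm|=\varepsilon$ and
$$
\Gamma[\varphi^+]=G^+-G_X-\kappa^2\varepsilon^2d\ell^2,\qquad\Gamma[\varphi^-]=G^--\kappa^2\varepsilon^2d\ell^2 .
$$
Let the first block of $u$ be $(X,\mathrm e^{\kappa\ell}\varphi^+)$. Let the second be $\mathrm e^{\kappa\ell}\varphi^-$, followed by four zeros. By (5.7), their Gram tensors are $\mathrm e^{2\kappa\ell}G^\pm$. Lemmas 5.1 and 5.2, with $\Psi=\psi_1\mathrm e^{(2+2\kappa)\ell}$, give a potential $V\ge0$ for which $u$ solves (5.1).

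**Step 3. The growth of the potential.** The functions $\mathrm e^{-\kappa\ell}Z$ and $\mathrm e^{-(2+\kappa)\ell}F_Z$ are smooth and periodic in $\ell$. Each derivative in $X$ contributes a factor $r^{-1}$, and $\mathrm e^{2\ell}=(r/\varepsilon)^{2/\kappa}$. So (5.6) gives
$$
|\nabla^jV|\le C_jr^{2/\kappa-j}(r^2+|z|^2)\qquad(r>0).
$$
Since $2/\kappa>k$, the potential is $C^k$ across $r=0$, and its derivatives up to order $k$ have polynomial growth.

The solution and its derivatives are bounded for $t\le-t_0<0$, while $|u(t,0)|\ge\varepsilon|t|^{-\kappa/2}$. Hence it blows up at $t=0$. ◇

## References

1. K. Bahlali, E. H. Essaky, M. Hassani, *p*-integrable solutions to multidimensional BSDEs and degenerate systems of PDEs with logarithmic nonlinearities, arXiv:1007.2388.
2. V. Bally, A. Matoussi, Weak solutions for SPDEs and backward doubly stochastic differential equations, *J. Theoret. Probab.* 14 (2001).
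3. G. Barles, E. Lesigne, SDE, BSDE and PDE, in *Backward Stochastic Differential Equations*, Pitman Res. Notes Math. 364 (1997).
4. H. Brezis, T. Gallouet, Nonlinear Schrödinger evolution equations, *Nonlinear Anal.* 4 (1980).

6\. Y. Chen, M. Struwe, Existence and partial regularity results for the heat flow for harmonic maps, *Math. Z.* 201 (1989).

7\. K. N. Chueh, C. C. Conley, J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, *Indiana Univ. Math. J.* 26 (1977).

8\. M. Fila, H. Ninomiya, Reaction versus diffusion: blow-up induced and inhibited by diffusivity, *Russian Math. Surveys* 60 (2005).

9\. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall (1964).

10\. Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, *Comm. Pure Appl. Math.* 38 (1985).

12\. A. Kostianko, C. Sun, S. Zelik, Reaction-diffusion systems with supercritical nonlinearities revisited, arXiv:2006.05246.

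13\. A. Matoussi, M. Xu, Sobolev solution for semilinear PDE with obstacle under monotonicity condition, *Electron. J. Probab.* 13 (2008).

14\. N. Mizoguchi, H. Ninomiya, E. Yanagida, Diffusion-induced blowup in a nonlinear parabolic system, *J. Dynam. Differential Equations* 10 (1998).

15\. J. Nash, The imbedding problem for Riemannian manifolds, *Ann. of Math.* 63 (1956).

16\. E. Pardoux, BSDEs, weak convergence and homogenization of semilinear PDEs, in *Nonlinear Analysis, Differential Equations and Control*, Kluwer (1999).

17\. E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, *Systems Control Lett.* 14 (1990).

18\. E. Pardoux, S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lecture Notes in Control and Inform. Sci. 176 (1992).

19\. P. Quittner, Ph. Souplet, Equal diffusions and zero Dirichlet boundary conditions can induce blow-up, arXiv:2610.38542.

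22\. M. Struwe, On the evolution of harmonic maps in higher dimensions, *J. Differential Geom.* 28 (1988).

23\. T. Tao, Finite-time blowup for a supercritical defocusing nonlinear wave system, *Anal. PDE* 9 (2016).

24\. T. Tao, Finite time blowup for a supercritical defocusing nonlinear Schrödinger system, *Anal. PDE* 11 (2018); arXiv:1612.00526.

25\. H. F. Weinberger, An example of blowup produced by equal diffusions, *J. Differential Equations* 154 (1999).

26\. Q. Zhang, H. Zhao, Probabilistic representation of weak solutions of partial differential equations with polynomial growth coefficients, *J. Theoret. Probab.* 25 (2012).
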